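\documentclass[a4paper,11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage{microtype}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\capac}{\mathsf{cap}}
\newcommand{\dem}{\mathsf{dem}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
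\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\begin{document}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{A $(2+\eps)$-Approximation for Sparsest Cut\\ on Graphs of Treewidth $k$ in Time $2^{\mathrm{poly}(k)}\,\mathrm{poly}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-uniform sparsest cut problem asks for a cut that minimizes the ratio between the capacity it cuts in a supply graph and the demand it separates. We consider supply graphs of treewidth $k$. For them, Cohen-Addad, M\"omke and Verdugo presented a $2$-approximation whose running time is doubly exponential in $k$, and Chalermsook et al.\ gave an $O(1/\eps^2)$-approximation in time $2^{O(k^{1+\eps}/\eps)}\mathrm{poly}(n)$. We prove two results for every fixed $\eps>0$. First, a $(2+\eps)$-approximation can be computed in time $2^{\mathrm{poly}(k)}\mathrm{poly}(n)$, which removes one exponential at an arbitrarily small loss in the factor. Second, a $(16/7+\eps)$-approximation can be computed in time $2^{O(k^{1+\eps})}\mathrm{poly}(n)$, so the factor need not grow as the running time approaches a single exponential. Both algorithms are deterministic. Rather than fixing a lifted linear program in advance, they lift it a constant number of times, and each time the current fractional solution determines the new variables. The lifts stay small because of a compression lemma for conditional expectations.
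\end{abstract}

\section{Introduction}

An instance $\calI=(G,D,\capac,\dem)$ of the non-uniform sparsest cut problem consists of a supply graph $G=(V,E_G)$ with positive integer capacities and a demand graph $D=(V,E_D)$ with positive integer demands. We write $n=|V|$, and $|\calI|$ for the encoding length. Among the sets $S\subseteq V$ that separate some demand, we look for one that minimizes
\[
\phi(S)=\frac{\sum_{e\in E_G:\,|e\cap S|=1}\capac(e)}{\sum_{e\in E_D:\,|e\cap S|=1}\dem(e)}.
\]
The problem is $\NP$-hard \cite{MS90}, and in general graphs it admits an $O(\sqrt{\log n})$-approximation \cite{CNR25}, following \cite{ALN08}.

Much better factors are possible when $G$ has small treewidth $k$. Chlamt\'a\v{c}, Krauthgamer and Raghavendra \cite{CKR10} obtained a factor doubly exponential in $k$ in time $2^{O(k)}|\calI|^{O(1)}$. Gupta, Talwar and Witmer \cite{GTW13} obtained the factor $2$ in time $|\calI|^{O(k)}$. They also showed that, under the Unique Games Conjecture, no smaller constant is achievable in polynomial time for all fixed $k$. Two later works addressed constant factors in fixed-parameter time. Cohen-Addad, M\"omke and Verdugo \cite{CMV24} presented a $2$-approximation with running time $2^{2^{O(k)}}|\calI|^{O(1)}$. Chalermsook et al.\ \cite{CKMSUV24} gave an $O(k^2)$-approximation in time $2^{O(k)}|\calI|^{O(1)}$, an $O(1)$-approximation in time $2^{O(k^2)}|\calI|^{O(1)}$, and an $O(1/\eps^2)$-approximation in time $2^{O(k^{1+\eps}/\eps)}|\calI|^{O(1)}$.

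In these results, a factor close to $2$ costs a double exponential, and a running time close to a single exponential costs an unbounded factor. We show that neither cost is necessary.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic algorithm that computes a $(2+\eps)$-approximation for the non-uniform sparsest cut problem in time
\[
2^{k^{O(1)}}|\calI|^{O(1)},
\]
where $k$ is the treewidth of the supply graph.
\end{theorem}

\begin{theorem}\label{thm:fast}
For every fixed $\eps>0$, there is a deterministic algorithm that computes a $(16/7+\eps)$-approximation for the same problem in time
\[
2^{O(k^{1+\eps})}|\calI|^{O(1)}.
\]
\end{theorem}

Note that $16/7<2.29$. All hidden constants, including the exponent of $|\calI|$, depend on $\eps$, and the exponent of $k$ in Theorem~\ref{thm:main} is $2^{O(1/\eps^3)}$. We do not reach the factor $2$ itself, and we do not settle the question in \cite{CKMSUV24} of whether that factor is achievable in time $2^{O(k)}|\calI|^{O(1)}$.

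Like the earlier algorithms, ours samples a cut from the root of a tree decomposition downwards, guided by a linear program in the style of Sherali and Adams \cite{SA90}. The size of the program is exponential in the number of bits that the sampler remembers. The sampler of \cite{GTW13} remembers all $O(k\log n)$ bits on its path to the root. Their analysis, however, needs little of this. For a demand $\{s,t\}$ it uses the conditional probabilities that $s$ and $t$ end up in the cut, evaluated at the bag where the paths to $s$ and $t$ part. We call these numbers \emph{predictions}. Our sampler remembers a compressed form of the predictions themselves.

There are three obstacles. First, the predictions depend on the fractional solution, so the program has to be chosen after its solution is known. We handle this by nesting the round-or-cut method (Section~\ref{sec:lp}). Second, predictions made at many levels must be stored together. We show that conditional expectations of functions of a $\sigma$-bit random variable, taken at $N$ successive times, have a joint approximate description of $\sigma^{1+\kappa}\,\mathrm{polylog}(N)$ bits for any fixed $\kappa>0$ (Section~\ref{sec:compression}). Third, enlarging the memory changes the predictions. We show that they stabilize within a constant number of rounds (Section~\ref{sec:persistent}). Together these steps give Theorem~\ref{thm:fast}. For Theorem~\ref{thm:main}, the two endpoints of a demand must also agree on a common prediction, which we arrange by storing a few earlier memory states in full (Section~\ref{sec:common}).

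\subsection{Related Work}

The papers closest to this one are \cite{CMV24} and \cite{CKMSUV24}. In both, the memory is a set of vertices determined by the tree decomposition alone. Our top-down sampling comes from \cite{CKR10}, and the use of conditional independence to obtain the factor $2$ comes from \cite{GTW13}. The nested blocks of levels in Section~\ref{sec:prelim} are similar to the decompositions of small combinatorial diameter in \cite{CKMSUV24}.

Our proofs do not use the theorem of \cite{CMV24}. The proof of Lemma~4 in the arXiv version of that paper equates the laws of an endpoint under the rounding and under the linear program, conditioned on the adhesions of two sibling bags, although the endpoint is sampled given only one of them. We could not verify this step. Much of our analysis is devoted to bounding discrepancies of this kind.

We use several known tools. The round-or-cut method goes back to Carr et al.\ \cite{CFLP00}. Bounding the number of informative steps by entropy is familiar from correlation rounding \cite{BRS11,RT12}. The compression lemma combines Maurey's sampling argument \cite{Pisier81}, message compression by rejection sampling \cite{HJMR10}, and information projections \cite{Csiszar75}.

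For planar supply graphs, a quasi-polynomial time $(2+\eps)$-approximation appears in \cite{CGKL21}. Two recent preprints state that metrics of bounded treewidth embed into $L_1$ with distortion depending only on the treewidth \cite{OAI-embed}, and that every constant factor is $\NP$-hard in general graphs \cite{OAI-hard}. The first gives a polynomial-time approximation whose factor depends on $k$.

\section{Preliminaries: Tree Decompositions}\label{sec:prelim}

We speak of \emph{vertices} of $G$ and of \emph{nodes} of a tree. A tree decomposition of $G$ is a rooted tree $\calT$ with a bag $B_v\subseteq V$ at each node $v$, such that each edge of $G$ lies in a bag and the bags containing any given vertex form a non-empty subtree. The treewidth is the least possible size of the largest bag, minus one. We assume $k\ge1$. The \emph{level} of a node is its distance to the root, and $v^-$ is the parent of $v$. Logarithms are in base two. The next lemma combines the treewidth approximation of \cite{BDDFLP16} with the balancing theorem of \cite{Bod88}.

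\begin{lemma}[\cite{Bod88,BDDFLP16}]
A tree decomposition of $G$ with $n^{O(1)}$ nodes, depth $O(\log n)$ and bags of size $O(k)$ can be computed in time $2^{O(k)}n^{O(1)}$.
\end{lemma}

We add a new root with an empty bag. For each vertex $s$ we attach a new leaf $\ell_s$ with bag $\{s\}$ to a node whose bag contains $s$. Let $L=O(\log n)$ be the resulting depth. Fix a constant integer $h\ge2$, to be chosen later, and let $b$ be the least positive integer with $b^h>L$. Then $b=O((\log n)^{1/h})$, and every fixed power of $\log L$ is $O(b)$.

Let $v$ be a node at level $i\ge1$. Its \emph{rank} is the largest $c$ such that $b^c$ divides $i$. Its \emph{block} is the interval of levels $(i-b^c,i]$, and its \emph{anchor} $o(v)$ is its ancestor at level $i-b^c$. The \emph{chain} of $v$ consists of $v,o(v),o(o(v)),\ldots$, up to the root. We say that $v$ \emph{crosses} $w$ if $w$ lies strictly between $o(v)$ and $v$.

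\begin{lemma}\label{lem:chain}
The following holds:
\begin{enumerate}[label=(\alph*)]
\item A chain has at most $bh$ nodes. An ancestor $w$ of $v$ is on the chain of $v$ if and only if no node of the path from $w$ to $v$ crosses $w$. In particular, $o(v)$ is on the chain of $v^-$.
\item Along a path from $w$ to a leaf, the nodes that cross $w$ have strictly increasing ranks in $\{1,\ldots,h-1\}$. A node that crosses one of them also crosses $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two blocks are nested or disjoint. Passing to the anchor lowers the base-$b$ digit sum of the level by one, which bounds the length of a chain. If $v$ has level $i$, the blocks of its chain are the maximal blocks contained in $(0,i]$, and the rest of (a) follows. If $w$ has level $j$, a descendant crosses $w$ exactly when its block contains $j$ and $j+1$. Such blocks are nested, which gives (b).
\end{proof}

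\begin{definition}
Let $w$ be an ancestor of a leaf $\ell$. The \emph{relays} from $w$ to $\ell$ are the following nodes $u_0,\ldots,u_h$. We set $u_0=w$ and $u_h=\ell$. For $0<c<h$, $u_c$ is the node of rank $c$ on the path to $\ell$ that crosses $w$, and $u_c=u_{c-1}$ if there is no such node.
\end{definition}

By Lemma~\ref{lem:chain}, if $u_c\ne u_{c-1}$ then $u_{c-1}$ is on the chain of the parent of $u_c$. Moreover, $u_{h-1}$ is on the chain of $u_h$.

\section{The LP Relaxations and the Rounding Algorithm}\label{sec:lp}

Section~\ref{sec:relax} associates a relaxation with each way of remembering the past. Section~\ref{sec:round} gives the rounding and reduces both theorems to a game in which the memory is enlarged adaptively.

\subsection{The LP Relaxations}\label{sec:relax}

We write $X_v\in\{0,1\}^{B_v}$ for an assignment to the bag of $v$, and $X_s\in\{0,1\}$ for the assignment at the leaf $\ell_s$.

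\begin{definition}
A \emph{scheme} $\calS$ of \emph{width} $\sigma$ consists of a map $\zeta_v$ for each non-root node $v$. The \emph{memory} $Y_v$ is empty at the root, and at any other node it is defined by
\[
U_v=(Y_{v^-},X_v),\qquad Z_v=\zeta_v(U_v)\in\{0,1\}^\sigma,\qquad Y_v=(Y_{o(v)},Z_v).
\]
The \emph{message} $Z_v$ is required to begin with $X_v$.
\end{definition}

Thus $Y_v$ lists the messages on the chain of $v$ and has at most $bh\sigma$ bits. By Lemma~\ref{lem:chain} it is a function of $U_v$. The \emph{basic scheme} has $Z_v=X_v$, padded to width $O(k)$. A scheme $\calS'$ \emph{refines} $\calS$ if each of its messages is the message of $\calS$ followed by additional bits. The old part of a message is still computed by $\zeta_v$ from the old parts of the memory.

For a demand $e=\{s,t\}$, let $M_e$ be the lowest common ancestor of $\ell_s$ and $\ell_t$, and let $N(e)$ be the set of relays from $M_e$ to these two leaves. A point $x$ of the polytope $\LP(\calS)$ consists of a probability distribution $x_v$ of $U_v$ for each non-root node $v$, and a probability distribution $x_e$ of $(U_u)_{u\in N(e)}$ for each demand $e$. The constraints are as follows.
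\begin{enumerate}[label=(L\arabic*)]
\item Under $x_v$, the assignments $X_v$ and $X_{v^-}$ agree on $B_v\cap B_{v^-}$ with probability one.
\item If $v^-$ is not the root, then $Y_{v^-}$ has the same law under $x_v$ and under $x_{v^-}$.
\item For $u\in N(e)$, the law of $U_u$ under $x_e$ is $x_u$.
\item Under $x_e$, with probability one, a message that occurs in several of the $U_u$ and $Y_u$ with $u\in N(e)$ has the same value in all of them.
\end{enumerate}
These are linear constraints with coefficients in $\{0,\pm1\}$, and the program has size $n^{O(1)}2^{O(h^2b\sigma)}$. Define the linear functions
\[
\capac(x)=\sum_{e\in E_G}\capac(e)\Pr[e\text{ is cut}],\qquad
\dem(x)=\sum_{e=\{s,t\}\in E_D}\dem(e)\Pr_{x_e}[X_s\ne X_t],
\]
where the first probability is taken under $x_v$ for a fixed node $v$ with $e\subseteq B_v$. Each cut $S$ gives an integral point $x^S\in\LP(\calS)$, at which these functions are the numerator and the denominator of $\phi(S)$.

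If $\calS'$ refines $\calS$, deleting the additional bits is a linear map from $\LP(\calS')$ to $\LP(\calS)$. It preserves $\capac$ and $\dem$, and it maps the point of a cut to the point of the same cut. If it maps $x'$ to $x$, we call $x'$ an \emph{extension} of $x$.

\subsection{The Rounding Algorithm}\label{sec:round}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Require{A scheme $\calS$ and a point $x\in\LP(\calS)$.}
\Ensure{A cut of $V$.}
\For{each non-root node $v$, in order of increasing level}
\State Sample $X_v$ from $x_v$ conditioned on the value of $Y_{v^-}$.
\State Compute $Z_v$ and $Y_v$.
\EndFor
\State Return $\{s\in V:X_s=1\}$.
\end{algorithmic}
\caption{Rounding with memory}\label{alg:round}
\end{algorithm}

Let $\PP_x$ be the law of this process, and let $\sep(x)$ be the expected demand that its output separates. By (L2) and induction, $U_v$ has law $x_v$ under $\PP_x$. By (L1), all bags agree on each vertex, so the expected capacity of the output is $\capac(x)$. The process is Markov: given $Y_v$, the subtrees of the children of $v$ are independent of each other and of the rest of the tree.

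We want a point $x$ for which $\sep(x)$ is comparable to $\dem(x)$, and we look for it through a game. A \emph{play} starts with the basic scheme $\calS_0$ and an arbitrary $x^0\in\LP(\calS_0)$. In each round, a \emph{strategy} inspects the play so far and either stops or names a refinement $\calS_{j+1}$ of $\calS_j$. An adversary then answers with any extension $x^{j+1}\in\LP(\calS_{j+1})$ of $x^j$, if one exists. The play is \emph{complete} when the strategy has stopped. For a complete play we write
\[
\Gamma=\max_j\sep(x^j).
\]
All our strategies run in time polynomial in $|\calI|$, in $2^{bh\sigma}$ for the final width $\sigma$, and in the encoding length of the points $x^j$.

\begin{lemma}\label{lem:game}
Suppose that a strategy uses a constant number of rounds and width at most $\sigma$, and that every complete play satisfies $\dem(x^0)\le a\Gamma$. Then, for every fixed $\eps>0$, a $(1+\eps)^2a$-approximation can be computed deterministically in time $(2^{bh\sigma}|\calI|)^{O(1)}$.
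\end{lemma}

\begin{proof}
Let $Q=2^{bh\sigma}|\calI|$. We construct a procedure that receives a play ending in $(\calS,x)$. It either completes the play, or returns a linear inequality that is violated by $x$ and satisfied by $x^S$ for every cut $S$. The inequality has encoding length $Q^{O(1)}$, independently of $x$, and the running time is polynomial in $Q$ and the length of the input. We use induction on the number of remaining rounds.

If the strategy stops, there is nothing to do. Otherwise it names $\calS'$, and we run the ellipsoid method \cite[Chapter~6]{GLS88} to look for an extension $x'$ of $x$. The separation oracle first checks that $x'$ lies in $\LP(\calS')$ and extends $x$. If so, it calls the procedure on the longer play, and we halt if that call completes the play. Suppose that this never happens. Then, after polynomially many calls, the explicit constraints and the returned inequalities have no common solution.

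Let $\calK$ be the subset of $\LP(\calS')$ defined by the returned inequalities. Its image in $\LP(\calS)$ contains the points of all cuts and does not contain $x$. By linear programming we find an inequality that separates $x$ from this image and comes from an extreme ray of the cone of Farkas multipliers. Its encoding length is polynomial in the dimension and in the largest encoding length of a constraint of $\calK$, and hence is $Q^{O(1)}$. This completes the induction.

If a demand joins two components of $G$, the optimum is zero and is easy to find. Otherwise it lies between $1/\sum_e\dem(e)$ and $\sum_e\capac(e)$, and we try values $\lambda$ that cover this range in multiplicative steps of $1+\eps$. For each $\lambda$ we run the same ellipsoid method on
\[
\{x^0\in\LP(\calS_0):\dem(x^0)\ge1,\ \capac(x^0)\le\lambda\,\dem(x^0)\}.
\]
If $\lambda$ is at least the optimum, the point of an optimal cut satisfies all constraints, so we obtain a complete play. It contains a point $x$ with $\sep(x)>0$ and $\capac(x)\le a\lambda\,\sep(x)$.

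For the output of Algorithm~\ref{alg:round} on $x$, the capacity minus $(1+\eps)a\lambda$ times the separated demand has negative expectation. We fix the $X_v$ in order by the method of conditional expectations. Since the process is Markov, these expectations can be computed in time $Q^{O(1)}$. The resulting cut $S$ separates some demand and has $\phi(S)<(1+\eps)a\lambda$. We return the best cut over all $\lambda$.
\end{proof}

\section{Compressing Conditional Expectations}\label{sec:compression}

This section does not involve graphs. Consider a finite probability space with a filtration $\calF_0\subseteq\cdots\subseteq\calF_N$ and a random variable $Z\in\{0,1\}^\sigma$. Let $p_t$ be the conditional law of $Z$ given $\calF_t$. For a distribution $p$ on $\{0,1\}^\sigma$ and a function $F$ from $\{0,1\}^\sigma$ to a Euclidean space, let $p(F)$ be the mean of $F$ and let $\Var_p(F)=p(\|F-p(F)\|^2)$. Given such functions $F_t$, define for $t\in\{1,\ldots,N\}$
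\[
D_t=p_t(F_t)-p_{t-1}(F_t),\qquad V_t=\EE\,\Var_{p_{t-1}}(F_t).
\]
By the law of total variance, $\EE\|D_t\|^2+\EE\,\Var_{p_t}(F_t)=V_t$. Throughout the section $0<\eta\le1/2$, and $\KL$ denotes relative entropy. We first show that few of the increments $D_t$ matter.

\begin{lemma}\label{lem:sparse}
There is a random set $H$ of at most $\lceil\sigma/\eta^2\rceil$ indices such that $\EE\sum_{t\notin H}\|D_t\|^2\le5\eta\sum_tV_t$.
\end{lemma}

\begin{proof}
Let $d_t=\sum_z(\sqrt{p_t(z)}-\sqrt{p_{t-1}(z)})^2$, and recall that $d_t\le\KL(p_t\|p_{t-1})$. Call $t$ \emph{marked} if $d_t>\eta$. Let $H$ consist of the last $\lceil\sigma/\eta^2\rceil$ marked indices, or of all of them if there are fewer. By the Cauchy--Schwarz inequality,
\[
\|D_t\|^2\le2d_t\sum_z\big(p_t(z)+p_{t-1}(z)\big)\|F_t(z)-p_{t-1}(F_t)\|^2.
\]
The sum has expectation $2V_t$, so the event that $t$ is unmarked contributes at most $4\eta V_t$.

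The conditional expectation of $\sum_{t'>t}\KL(p_{t'}\|p_{t'-1})$ given $\calF_t$ is at most the entropy of $p_t$, and hence at most $\sigma$. Thus, given $\calF_t$, the probability that at least $\sigma/\eta^2$ later indices are marked is at most $\eta$. As $D_t$ is $\calF_t$-measurable, the event that $t$ is marked and not in $H$ contributes at most $\eta V_t$.
\end{proof}

A mean can be described approximately by a constant number of samples. Doing this for each index of $H$ would take about $\sigma^2$ bits, which is too many. The next lemma gives a description that is long only when it teaches the decoder a lot about $Z$. We use the following fact \cite{Csiszar75}. If $q$ has full support and $q^*$ minimizes $\KL(\cdot\|q)$ over a non-empty closed convex set $\calP$ of distributions, then
\begin{equation}\label{eq:pyth}
\sum_zp(z)\log\frac{q^*(z)}{q(z)}\ge\KL(q^*\|q)\qquad\text{for all }p\in\calP.
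\end{equation}

\begin{lemma}\label{lem:describe}
Fix $\kappa>0$. An encoder and a decoder share randomness, a function $F$, and a distribution $q$ with $q(z)\ge2^{-\sigma}/3$ for all $z$. The encoder also knows a distribution $p$. It can send a self-delimiting string from which the decoder obtains a vector $y$, an integer $\gamma\ge0$, and a distribution $q'$ with $q'(z)\ge2^{-\sigma}/3$ for all $z$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\|y-p(F)\|^2\le9\eta\,\Var_p(F)$.
\item $\sum_zp(z)\log(q'(z)/q(z))\ge\gamma/2-2$.
\item $\gamma$ depends only on $(p,q,F)$, and the expected length is $O(\eta^{-2}\sigma^\kappa(\gamma+1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar p$ be $p$ conditioned on the event $\|F-p(F)\|^2\le\Var_p(F)/\eta$, which has probability at least $1-\eta$. Let $A=\bar p(F)$, and let $\Delta$ be the diameter of the image under $F$ of the support of $\bar p$. Then
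\begin{equation}\label{eq:trunc}
p\ge\bar p/2,\qquad\Delta^2\le4\Var_p(F)/\eta,\qquad\|A-p(F)\|^2\le4\eta\,\Var_p(F),
\end{equation}
where the last bound is the Cauchy--Schwarz inequality on the discarded event.

Let $\calK(y,r,r')$ be the convex set of distributions $p'$ such that $\|p'(F)-y\|\le r$, and $\|F(z)-y\|\le r'$ for all $z$ in the support of $p'$. Put $J=\lceil1/\kappa\rceil$. For $0\le j\le J$, let $r_j=\eta4^{j-J}$ and
\[
g_j=\min\{\KL(p'\|q):p'\in\calK(A,r_j\Delta,3\Delta)\}.
\]
These sets contain $\bar p$, so $\sigma+2\ge g_0\ge\cdots\ge g_J\ge0$. Hence some $j<J$ satisfies
\begin{equation}\label{eq:plateau}
g_j+1\le(\sigma+3)^\kappa(g_{j+1}+1).
\end{equation}
Fix such a $j$, and set $\gamma=\lfloor g_{j+1}\rfloor$ and $m=\lceil18/r_0^2\rceil$.

Call an $m$-tuple of points \emph{good} if the average of $F$ over it is within $2r_j\Delta$ of $A$. If $p'$ attains $g_j$, then $\Var_{p'}(F)\le9\Delta^2$, so $m$ independent samples from $p'$ form a good tuple with probability at least $1/2$. By the data processing inequality, $m$ independent samples from $q$ form a good tuple with probability at least $2^{-2(mg_j+1)}$. The shared randomness provides an infinite list of independent $m$-tuples from $q$. The encoder sends $j$, $\gamma$ and the position of the first good tuple, and $y$ is the average of $F$ over that tuple. The position takes $O(mg_j+1)$ bits in expectation, so \eqref{eq:plateau} gives (c). Since $\|y-A\|\le\eta\Delta/2$, \eqref{eq:trunc} gives (a).

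The decoder does not know $\Delta$. It considers the sets $\calK(y,2r_jr,2r)$ for $r\ge0$, which increase with $r$. Let $\calP$ be the closure of the union of those on which $\KL(\cdot\|q)\ge\gamma$ holds everywhere. Then $\calP$ is convex, and $\KL(\cdot\|q)\ge\gamma$ on $\calP$. It contains $\bar p$, because
\[
\bar p\in\calK(y,2r_j\Delta,2\Delta)\subseteq\calK(A,r_{j+1}\Delta,3\Delta).
\]
Let $q^*$ minimize $\KL(\cdot\|q)$ over $\calP$, and let $q'$ be the average of $q^*$, $q$ and the uniform distribution. Pointwise, $\log(q'/q)\ge\max\{\log(q^*/q),0\}-2$. Now (b) follows from $p\ge\bar p/2$ and from \eqref{eq:pyth} applied to $\bar p$.
\end{proof}

\begin{lemma}\label{lem:cover}
For all $\kappa,\eta>0$ there is a constant $C$ with the following property. For any functions $F_0,\ldots,F_N$, consider the random vector $A=(p_i(F_i))_{i=0}^N$. There is a set $\calC$ of vectors such that
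\[
\log|\calC|\le C\sigma^{1+\kappa}\log^C(N+2)\quad\text{and}\quad\EE\,\dist(A,\calC)^2\le\eta\sum_i\EE\,\Var_{p_i}(F_i).
\]
\end{lemma}

\begin{proof}
We first show that the increments $(D_t)_t$ of any functions can be encoded with $O(\eta^{-5}\sigma^{1+\kappa}\log(N+2))$ bits in the worst case, and with expected squared error $O(\eta)\sum_tV_t$. Let $H$ be given by Lemma~\ref{lem:sparse}.

For each $t\in\{0,\ldots,N\}$ we define a string $W_t$. Start with $q$ uniform. For $t'=t+1,\ldots,N$, apply Lemma~\ref{lem:describe} first to $(p_{t'-1},F_{t'})$ and then to $(p_{t'},F_{t'})$, each time with fresh shared randomness. If $\gamma\ge8$, replace $q$ by $q'$. If $\gamma\ge8$ or $t'\in H$, append to $W_t$ the number of the step and the string sent. From $W_t$ the decoder recovers every $q$, and thus estimates of both means for each $t'\in H$ with $t'>t$.

At each step, the law of $Z$ given the filtration at that time and the shared randomness is the distribution $p$ being described. By Lemma~\ref{lem:describe}(b), a step with $\gamma\ge8$ increases $\log q(Z)$ by at least $\gamma/4$ in conditional expectation. The total increase is at most $\sigma$. Given $\calF_t$, the expected sum of $\gamma$ over these steps is therefore at most $4\sigma$. At most $2|H|$ other steps are recorded, each with $\gamma<8$, and $H$ does not depend on the shared randomness. By Lemma~\ref{lem:describe}(c),
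\[
\EE\big[\,|W_t|\,\big|\,\calF_t\big]\le\Lambda,\qquad\text{where }\Lambda=O(\eta^{-4}\sigma^{1+\kappa}\log(N+2)).
\]

Call $t$ \emph{long} if $|W_t|>\Lambda/\eta$. Given $\calF_t$, this has probability at most $\eta$. Let $t^*$ be the first index that is not long; it exists because $W_N$ is empty. The encoding consists of $t^*$ and $W_{t^*}$. If $t^*>0$, it also contains $\lceil1/\eta\rceil$ points for each of the two means in $D_{t^*}$. By sampling, these can be chosen so that the average of $F_{t^*}$ over them has squared error at most $\eta$ times the corresponding variance.

The decoder estimates $D_t$ for $t=t^*$ and for $t\in H$ with $t>t^*$, and outputs zero for all other $t$. The estimated indices contribute $O(\eta)\sum_tV_t$ to the expected squared error, by Lemma~\ref{lem:describe}(a). So do the other indices outside $H$, by Lemma~\ref{lem:sparse}. Each $t<t^*$ is long, and the event that $t$ is long contributes at most $\eta\,\EE\|D_t\|^2\le\eta V_t$. Finally, we fix the shared randomness so that the error is at most its average.

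We now turn to $A$. Let $2^d$ be the least power of two larger than $N$, and let $\calF_t$ be the full $\sigma$-field for $N<t\le2^d$. Partition each interval $(i,2^d]$ into dyadic intervals of distinct lengths. Then $F_i(Z)-p_i(F_i)$ is the sum of $p_{i''}(F_i)-p_{i'}(F_i)$ over the intervals $(i',i'']$ of this partition. For each of the $d+1$ lengths, we apply the first part to the filtration observed at the multiples of that length. The function attached to an interval is the tuple of all $F_i$ whose partition uses it. Since $i'\ge i$, the total variance in each application is at most $\sum_i\EE\,\Var_{p_i}(F_i)$. We use precision $\Theta(\eta/(d+1)^2)$ in each of them. Let $\calC$ be the set of all vectors that can be decoded from $Z$ and the $d+1$ encodings. The triangle inequality gives the lemma.
\end{proof}

\section{The Refinement Strategies}\label{sec:strategies}

A \emph{side} is a demand $e$ together with one of its endpoints $s$. A \emph{target} consists of a side, a node $w$ on the chain of $M_e$, and a real function $F$ of $Y_{\ell_s}$. Its relays $u_0,\ldots,u_h$ are the relays from $w$ to $\ell_s$. A node on this path that crosses $w$ also crosses $M_e$, so all the $Y_{u_c}$ are random variables under $x_e$. When $u_{c-1}\ne u_c$, both $Y_{u_{c-1}}$ and $Y_{u_c}$ are functions of $U_{u_c}$. By (L3) and (L4),
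\begin{equation}\label{eq:local}
(Y_{u_{c-1}},Y_{u_c})\text{ has the same law under $x_e$ and under $\PP_x$.}
\end{equation}
The joint laws of non-consecutive relays may differ, and this is what we have to control.

Fix a family of targets. A \emph{vector} $g$ assigns to each target a random variable on the probability space of its $x_e$. We use the inner product $\langle g,g'\rangle=\sum\dem(e)\,\EE_{x_e}[gg']$, with the sum over all targets. A vector is \emph{$c$-local} if each component is a function of the corresponding $Y_{u_c}$. Let $\Pi_c$ be the orthogonal projection onto the $c$-local vectors. When we pass to an extension of $x$, all existing vectors keep their inner products, and the spaces of $c$-local vectors grow.

Let $f_c$ be the vector with components $\EE_{\PP_x}[F\mid Y_{u_c}]$. Then $f_h=F$, and $f_c=\Pi_cf_{c+1}$ by \eqref{eq:local} and the Markov property. We call $f=f_0$ the \emph{prediction} of $x$. The \emph{deviation} $\rho\ge0$ of $x$ is given by
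\begin{equation}\label{eq:rho}
\rho^2=\sum\dem(e)\,\EE_{\PP_x}(F-f)^2=\|F\|^2-\|f\|^2=\sum_{c<h}\|f_{c+1}-f_c\|^2.
\end{equation}

\subsection{Persistent Predictions}\label{sec:persistent}

\begin{definition}
A vector $g$ is \emph{$\theta$-persistent} if there are vectors $g=g^0,g^1,\ldots,g^h$, called its \emph{copies}, such that each $g^c$ is $c$-local and $\|g^c-g^{c-1}\|\le\theta$ for $1\le c\le h$.
\end{definition}

A persistent vector remains persistent in every extension. By \eqref{eq:local} and the triangle inequality, its copies are within distance $h\theta$ of it also when expectations are taken under $\PP_x$.

\begin{lemma}\label{lem:orth}
If $x$ has prediction $f$ and deviation $\rho$, and $g$ is $\theta$-persistent, then $|\langle F-f,g\rangle|\le h^2\theta\rho$.
\end{lemma}

\begin{proof}
The vector $f_{c+1}-f_c$ is orthogonal to $g^c$, so $\langle F-f,g\rangle=\sum_{c<h}\langle f_{c+1}-f_c,g-g^c\rangle$. Each term is at most $\rho\cdot h\theta$ in absolute value.
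\end{proof}

The next lemma makes the prediction itself persistent.

\begin{lemma}\label{lem:persist}
Fix $\kappa,\theta>0$. Suppose that a play has reached width $\sigma$, and consider a family of targets with current deviation $\rho$. There is a strategy that, in a constant number of rounds, reaches a scheme of width $O(b\sigma^{1+\kappa})$ and a point whose prediction is $\theta\rho$-persistent.
\end{lemma}

\begin{proof}
We first show that the prediction cannot keep moving, whatever refinements are made.

\begin{claim}
Along any finite sequence of successive extensions of the current point, all deviations are at most $2h^2\rho$. Moreover, for each $\xi>0$ the sequence can be cut into at most $T(h,\xi)$ intervals, on each of which the predictions are within $\xi\rho$ of one another.
\end{claim}

To prove the claim, we work in the space of the last point and write $f_{c,j}$ and $\Pi_{c,j}$ for the objects of the $j$-th point, where $j=0$ is the current one. Since $f_{c,0}$ stays $c$-local, $\|F-\Pi_{c,j}F\|\le\|F-f_{c,0}\|\le\sqrt h\rho$. Thus $\|F-f_{c,j}\|\le\sqrt h\rho+\|F-f_{c+1,j}\|$, and so $\|F-f_{c,j}\|\le h^{3/2}\rho$. By \eqref{eq:rho}, the deviation is at most $2h^2\rho$.

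We prove the second statement for each sequence $(f_{c,j})_j$, by downward induction on $c$. For $c=h$ the sequence is constant. Take an interval, starting at $j_0$, on which $(f_{c+1,j})_j$ has diameter at most $\xi\rho/3$, and put $g=f_{c+1,j_0}$. On this interval, $f_{c,j}$ is within $\xi\rho/3$ of $\Pi_{c,j}g$. The vectors $\Pi_{c,j}g$ have orthogonal increments, whose squared norms add up to at most $\|g-f_{c,j_0}\|^2\le4h^4\rho^2$. So the interval can be cut into at most $1+36h^4/\xi^2$ pieces on which these vectors have diameter at most $\xi\rho/3$. On each piece, $(f_{c,j})_j$ has diameter at most $\xi\rho$. This proves the claim.

\medskip\noindent{\bf The strategy.} Let $\xi,\kappa'>0$ be small. The strategy makes successive \emph{attempts} of $h-1$ rounds each. At the start of an attempt, let $g^0$ be the current prediction. Round $c$ of the attempt constructs a $c$-local vector $g^c$ from $g^{c-1}$ as follows. Let $x$ be the point at the start of that round, with prediction $f$ and deviation $\rho'$. Let $\delta$ be the distance between $g^{c-1}$ and $f$ under $\PP_x$. By \eqref{eq:local},
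\begin{equation}\label{eq:delta}
\delta\le\|g^0-f\|+\sum_{0<c'<c}\|g^{c'}-g^{c'-1}\|.
\end{equation}

For a target with $u_c=u_{c-1}$ we keep the component of $g^{c-1}$. Now fix a node $v$ of rank $c$ and a value $y$ of $Y_{o(v)}$ of positive probability. Consider the targets with $u_c=v\ne u_{c-1}$ as the coordinates of a Euclidean space, weighted by their demands. Their components of $g^{c-1}$ form a random point $P$ of this space, which is a function of $U_v$.

Condition $\PP_x$ on $Y_{o(v)}=y$, and take the filtration generated by the process along the path from $o(v)$ to $v$. For each of these targets put $\hat F(z)=\EE_{\PP_x}[F\mid Y_v=(y,z)]$. By the Markov property, its prediction is the conditional expectation of $\hat F(Z_v)$ at the level of its node $w$. We group the targets by this level and apply Lemma~\ref{lem:cover} to $Z_v$, with parameters $\kappa'$ and $\xi^2$. Let $\delta_{v,y}^2$ and $\rho_{v,y}^2$ be the contributions of these targets to $\delta^2$ and $\rho'^2$, conditioned on $y$. We obtain a set $\calC$ with
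\[
\EE\,\dist(P,\calC)^2\le(\delta_{v,y}+\xi\rho_{v,y})^2.
\]

The left-hand side depends only on $x_v$, so a comparable set can be found greedily. Let $K$ be the bound on $|\calC|$ from Lemma~\ref{lem:cover}. Restricting the centers to possible values of $P$ at most doubles the optimal cost, since a random point of a cluster costs twice as much as its centroid on average. Start with the centers $\hat F(z)$, whose cost is at most $(\delta_{v,y}+\rho_{v,y})^2$, and repeatedly add the value of $P$ that lowers the cost most. Each step removes at least a $1/K$ fraction of the excess over the best $K$ restricted centers. After $\lceil2K\ln(1/\xi)\rceil$ steps, the cost is at most $3(\delta_{v,y}+\xi\rho_{v,y})^2$.

We refine the scheme by appending to $Z_v$ the index of the center nearest to $P$. On inputs of probability zero the new bits are arbitrary. That center is a function of the new $Y_v$, and it defines $g^c$ on these targets. Summing over $v$ and $y$, we get in every extension
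\begin{equation}\label{eq:step}
\|g^c-g^{c-1}\|\le2(\delta+\xi\rho').
\end{equation}
At the end of the attempt we set $g^h=g^{h-1}$, which is $h$-local. The strategy stops if $g^1,\ldots,g^h$, taken as copies, show that the current prediction is $\theta\rho$-persistent.

\medskip\noindent{\bf Termination and width.} Suppose that $T(h,\xi)$ attempts are made. By the claim, during one of them all predictions are within $\xi\rho$ of one another. For that attempt, \eqref{eq:delta}, \eqref{eq:step} and induction give $\|g^c-g^{c-1}\|=O(\xi\rho)$, with a constant that depends only on $h$. The final prediction is within $\xi\rho$ of $g^0$. So the attempt succeeds if $\xi$ is small in terms of $h$ and $\theta$.

The number of rounds is thus bounded independently of $\kappa'$. Each round raises the width to the power $1+\kappa'$ and multiplies it by $O((\log L)^{C})$ for a constant $C$. For small enough $\kappa'$, the final width is $O(b\sigma^{1+\kappa})$.
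\end{proof}

The \emph{main targets} are the following: for each side $(e,s)$ we take $w=M_e$ and $F=X_s$. For $e=\{s,t\}$, let $\alpha$ and $\beta$ be the components of the prediction for its two sides. Under $\PP_x$, the bits $X_s$ and $X_t$ are independent given $Y_{M_e}$. Hence
\begin{equation}\label{eq:sep}
\sep(x)=\sum_e\dem(e)\,\EE[\alpha+\beta-2\alpha\beta]\ge\sum_e\dem(e)\,\EE[\alpha(1-\alpha)+\beta(1-\beta)]=\rho^2.
\end{equation}
In particular, the deviation of the main targets is at most $\sqrt\Gamma$ throughout a play.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Apply Lemma~\ref{lem:persist} to the main targets, starting from the basic scheme. We reach a point $x$ whose prediction $f$ is $\theta\sqrt\Gamma$-persistent. For $X_s,X_t\in\{0,1\}$ and $\alpha,\beta\in[0,1]$ we have
\[
\tfrac78|X_s-X_t|\le(1-2\alpha)(X_s-\alpha)+(1-2\beta)(X_t-\beta)+2(\alpha+\beta-2\alpha\beta).
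\]
Indeed, for $(X_s,X_t)=(0,0)$ the right-hand side is $\alpha+\beta+2(\alpha-\beta)^2$. For $(1,0)$ it is $1-(\alpha-\beta)+2(\alpha-\beta)^2\ge7/8$. The other two cases are symmetric. We take expectations under $x_e$ and sum over the demands. By \eqref{eq:sep} and Lemma~\ref{lem:orth},
\[
\tfrac78\dem(x)\le\langle F-f,1-2f\rangle+2\sep(x)\le(2+2h^2\theta)\Gamma.
\]
The final width is $\sigma=O(bk^{1+\kappa})$. For $h\ge3$, Young's inequality gives
\[
bh\sigma=O\big(k^{1+\kappa}(\log n)^{2/h}\big)=O\big(k^{(1+\kappa)/(1-2/h)}+\log n\big).
\]
Choose $\kappa$ and $h$ so that the last exponent of $k$ is at most $1+\eps$, and then choose $\theta$ small enough. The theorem follows from Lemma~\ref{lem:game}.
\end{proof}

\subsection{A Common Prediction for Both Endpoints}\label{sec:common}

The factor $7/8$ is lost because the two sides use different multipliers, $1-2\alpha$ and $1-2\beta$. We now let them use a common value whenever both predictions are away from $0$ and $1$. In this section, $F$ and $f$ refer to the main targets.

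\begin{lemma}\label{lem:common}
Fix $\theta>0$ and an integer $1/\eta\ge4$. There is a constant $\xi\in(0,\theta]$ with the following property. Suppose that a play has reached width $\sigma$ and a point $x$ whose prediction $f$ is $\xi\sqrt\Gamma$-persistent. There is a strategy that, in a constant number of rounds, reaches width $O(b^4\sigma^4)$ and a point that has a vector $p$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\|p-f\|^2\le2\Gamma/\eta$.
\item $(1-4\eta)\,\dem(x)\le2\langle F-f,1-2p\rangle+(2+33\eta)\Gamma$.
\item $p$ is $\theta\sqrt\Gamma$-persistent.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a small constant $\gamma\le1/(2h+2)$, and $\xi$ is chosen after $\gamma$. In the error bounds below, hidden constants depend only on $\eta$ and $h$. Given an event for each side, its \emph{mass} is the sum over the sides of $\dem(e)$ times its probability. For a side, let $\alpha$ be its component of $f$, and let $\alpha^0,\ldots,\alpha^h$ be its components of the copies of $f$.

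\medskip\noindent{\bf Step 1: the common value.} Put $\nu=\eta^2$, and let $a$ range over the multiples of $\nu$ in $[\eta,1-\eta]$. Let $\varphi_a(y)$ be $1$ for $|y-a|\le\nu$ and $0$ for $|y-a|\ge2\nu$. Let $\chi$ be $1$ on $[2\eta,1-2\eta]$ and $0$ outside $(\eta,1-\eta)$. Both functions are interpolated linearly in between.

For $0\le c\le h$, let $w_c$ be the ancestor of $M_e$ obtained by rounding its level down to a multiple of $b^c$. These nodes are on the chain of $M_e$. We have $w_0=M_e$, the node $w_h$ is the root, and $Y_{w_{c+1}}$ is a part of $Y_{w_c}$. For each side and each pair $(c,a)$, consider the auxiliary target with node $w_c$ and function $\varphi_a(\alpha^h)$. We have $\varphi_a(\alpha^h)\le\varphi_a(\alpha)+|\alpha^h-\alpha|/\nu$, and $\varphi_a$ vanishes outside $[\eta/2,1-\eta/2]$. So \eqref{eq:sep} gives
\begin{equation}\label{eq:aux}
\sum\dem(e)\,\EE\,\varphi_a(\alpha^h)^2=O(\Gamma),
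\end{equation}
with the sum over the auxiliary targets. We apply Lemma~\ref{lem:persist} to them, with $\kappa=1$ and accuracy $\xi$. This gives a point $x'$ of width $\sigma'=O(b\sigma^2)$, whose prediction, with components $\Phi_{c,a}=\EE_{\PP_{x'}}[\varphi_a(\alpha^h)\mid Y_{w_c}]$, is $O(\xi)\sqrt\Gamma$-persistent.

Call $(c,a)$ \emph{sure} for a side if $\Phi_{c,a}\ge1-(c+1)\gamma$. Among the pairs that are sure for either side of $e$, take those with the largest $c$, and let $a_e$ be the smallest of their values $a$. If there are none, let $a_e=0$. Note that if some sure pair has index at least $c$, then both this fact and $a_e$ can be read from $Y_{w_c}$. Let $p$ be the $0$-local vector with components
\[
\alpha+\chi(\alpha)(a_e-\alpha).
\]
By \eqref{eq:sep}, the event $\chi(\alpha)>0$ has mass at most $2\Gamma/\eta$. This proves (a).

A side \emph{fails} if (i) it has a sure pair $(c,a)$ with $|\alpha-a|\ge2\nu$, or (ii) $\chi(\alpha)>0$ and it has no sure pair. These events depend only on $Y_{M_e}$, so we may estimate them under $\PP_{x'}$. In case (i), either $|\alpha^h-\alpha|\ge\nu/2$, which has mass $O(\xi^2)\Gamma$, or $\varphi_a(\alpha^h)\le1/2$. A sure pair has $\Phi_{c,a}\ge1/2$, so Markov's inequality gives
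\[
\PP_{x'}\big[(c,a)\text{ is sure},\ \varphi_a(\alpha^h)\le\tfrac12\big]\le2(h+1)\gamma\,\PP_{x'}\big[\Phi_{c,a}\ge\tfrac12\big]\le8(h+1)\gamma\,\EE\,\Phi_{c,a}^2.
\]
By \eqref{eq:aux}, this has total mass $O(\gamma)\Gamma$. In case (ii), some $a$ has $\varphi_a(\alpha)=1$ and $\Phi_{0,a}<1-\gamma$, so $\EE_{\PP_{x'}}[\,|\alpha^h-\alpha|\mid Y_{M_e}]>\gamma\nu$. Altogether, failure has mass $O(\gamma+\xi^2/\gamma^2)\Gamma$.

\medskip\noindent{\bf Step 2: proof of (b).} For $e=\{s,t\}$, let $\alpha,\beta$ and $p_s,p_t$ be its components of $f$ and of $p$. Define
\begin{align*}
\Psi(p_s,p_t)&=2(1-2p_s)(X_s-\alpha)+2(1-2p_t)(X_t-\beta)+2(\alpha+\beta-2\alpha\beta)\\
&=2(X_s-p_s)^2+2(X_t-p_t)^2+2(\alpha-\beta)^2-2(\alpha-p_s)^2-2(\beta-p_t)^2.
\end{align*}
The first form shows that $\Psi$ is affine. The second shows that $\Psi(\alpha,\alpha)$ and $\Psi(\beta,\beta)$ are at least $|X_s-X_t|$. It also shows that
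\begin{equation}\label{eq:extreme}
\Psi(\alpha,\beta)\ge(1-4\eta)|X_s-X_t|\quad\text{if $\chi(\alpha)<1$ or $\chi(\beta)<1$.}
\end{equation}
To see this, we may assume by symmetry that $\alpha\le2\eta$, and clearly $\Psi(\alpha,\beta)\ge0$. If $X_s=1$, then $\Psi(\alpha,\beta)\ge2(1-\alpha)^2$. If $X_s=0$ and $X_t=1$, then $\Psi(\alpha,\beta)\ge2(1-\beta)^2+2(\beta-\alpha)^2\ge(1-\alpha)^2$.

Suppose that neither side of $e$ fails. If $\chi(\alpha)=\chi(\beta)=0$, then $(p_s,p_t)=(\alpha,\beta)$ and \eqref{eq:extreme} applies. Otherwise $a_e$ is within $2\nu$ of $\alpha$ or of $\beta$, say of $\alpha$. Replacing $a_e$ by $\alpha$ changes $\Psi(p_s,p_t)$ by at most $16\nu$, and turns it into
\[
\chi(\beta)\Psi(\alpha,\alpha)+(1-\chi(\beta))\Psi(\alpha,\beta)\ge(1-4\eta)|X_s-X_t|.
\]
The errors $16\nu$ add up to at most $16\nu\cdot2\Gamma/\eta=32\eta\Gamma$. If a side fails, we use $\Psi\ge|X_s-X_t|-5$. For small $\gamma$ and $\xi$, the mass of failure is at most $\eta\Gamma/5$. Taking expectations under $x'_e$, summing over the demands and using \eqref{eq:sep}, we get (b).

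\medskip\noindent{\bf Step 3: the last refinement.} Let $w$ be a non-root node of rank $c$, and let $w^+$ be its ancestor obtained by rounding its level down to a multiple of $b^{c+1}$. Let $v$ cross $w$. Then $v$ has rank larger than $c$, so $w^+$ either equals $o(v)$ or is crossed by $v$. Let $\Delta_v(w)$ be the point with coordinates $\Phi_{c,a}-\Phi_{c+1,a}$, for all $a$ and all sides with $w_c=w$ whose leaf is in the subtree of $v$. The coordinates are again weighted by the demands. For these sides $w_{c+1}=w^+$, and $\Delta_v(w)$ is a function of $Y_w$.

From now on, $Y_w$ denotes the memory in the scheme of $x'$. Let $R=bh\lceil\sigma'/\xi^4\rceil$. We refine the scheme by appending to each message $Z_v$ a list of at most $R$ nodes $w$, each with the value of $Y_w$. The \emph{candidates} at $v$ are the nodes crossed by $v$ that are on the chain of $v^-$, or are listed in a message on that chain. We list the $R$ candidates with the largest $\|\Delta_v(w)\|$, or all of them if there are fewer, and \emph{reject} the others. The new width is $O(R(bh\sigma'+\log L))=O(b^4\sigma^4)$. Let $x''$ be the adversary's answer.

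For a family of points, let $\tail$ denote the sum of the squared norms of all but the $R$ longest. Its square root is the distance to the set of families with at most $R$ non-zero members, so $\tail(\Delta)\le2\tail(\Delta')+2\|\Delta-\Delta'\|^2$. Removing members does not increase $\tail$. We claim that
\begin{equation}\label{eq:reject}
\sum_v\EE_{x''_v}\sum_{w\text{ rejected at }v}\|\Delta_v(w)\|^2=O(\xi^2)\Gamma.
\end{equation}

First consider the family $\Delta_v$ of the points $\Delta_v(w)$ for all $w$ crossed by $v$, under $\PP_{x'}$ conditioned on $Y_{o(v)}$. Divide these nodes into at most $bh$ classes, according to their rank and their distance to $w^+$. Within a class, the paths from $w^+$ to $w$ share no edge. By the Markov property, $\Delta_v(w)$ is the increment along this path of the conditional expectation of a function of $Z_v$, namely of the function with coordinates $\EE_{\PP_{x'}}[\varphi_a(\alpha^h)\mid Y_v]$. We apply Lemma~\ref{lem:sparse} with precision $\xi^2$ to each class, using the zero function for the gaps between the paths. Each auxiliary target occurs for fewer than $h$ nodes $v$, so \eqref{eq:aux} gives
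\[
\sum_v\EE_{\PP_{x'}}\tail(\Delta_v)=O(\xi^2)\Gamma.
\]

Next, let $\hat\Delta_v$ be obtained from $\Delta_v$ by replacing each $\Phi_{c,a}$ and $\Phi_{c+1,a}$ by its copy at the relay $v$. If $w^+=o(v)$, we leave $\Phi_{c+1,a}$ as it is. By persistence, $\sum_v\EE_{\PP_{x'}}\|\Delta_v-\hat\Delta_v\|^2=O(\xi^2)\Gamma$, and so $\sum_v\EE\,\tail(\hat\Delta_v)=O(\xi^2)\Gamma$. Since $\hat\Delta_v$ is a function of $Y_v$ alone, this last bound also holds under $x''_v$. The inner sum in \eqref{eq:reject} is at most
\[
2\tail(\hat\Delta_v)+2\sum_{w\text{ candidate at }v}\|\Delta_v(w)-\hat\Delta_v(w)\|^2.
\]
We evaluate each coordinate of the second term under the corresponding $x''_e$. By (L4) and induction along the relays, the stored value of $Y_{w_c}$ is the one contained in $Y_{M_e}$. Persistence therefore bounds the total of these terms by $O(\xi^2)\Gamma$. This proves \eqref{eq:reject}.

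\medskip\noindent{\bf Step 4: proof of (c).} We work under $x''_e$. Consider a side that has a sure pair, and let $(c,a)$ be one with the largest $c$. If $c<h$, then $(c+1,a)$ is not sure, so $\Phi_{c,a}-\Phi_{c+1,a}>\gamma$. In particular $w_c\ne w_{c+1}$, and $w_c$ has rank $c$. Call the side \emph{lost} if $w_c$ is rejected at some node on the path to its leaf. This cannot happen for $c=h$, as the root is never crossed. By \eqref{eq:reject}, being lost has mass $O(\xi^2/\gamma^2)\Gamma$.

Let $u_0,\ldots,u_h$ be the relays from $M_e$ to the leaf of a side. Suppose that the new memory at $u_j$ contains, on its chain or in a list, some $Y_{w_{c}}$ that shows a sure pair of index at least $c$. Then it determines $a_e$, and we put $a_e^j=a_e$. Otherwise we put $a_e^j=0$. Let $p^j$ be the $j$-local vector with components $\alpha^j+\chi(\alpha^j)(a_e^j-\alpha^j)$. Then $p^0=p$, and each component of $p^j-p$ is bounded in absolute value by
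\[
O(1)\,|\alpha^j-\alpha|+\chi(\alpha)\,|a_e^j-a_e|.
\]
The second term vanishes unless the side fails or is lost. Hence $\|p^j-p\|^2=O(\gamma+\xi^2/\gamma^2)\Gamma$ for all $j$. Choosing first $\gamma$ and then $\xi$ small enough gives (c).
\end{proof}

We cannot yet apply Lemma~\ref{lem:orth} to the inner product in (b), because $f$ need not be the prediction of the refined point. We therefore iterate until the prediction hardly changes. It is essential that the number of iterations does not depend on $h$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta=\Theta(\eps)$ small, with $1/\eta$ an integer. Set
\[
K=\eta^{-3},\qquad d=2\cdot10^K,\qquad h=2d,\qquad\theta=\frac1{8Kh^2},
\]
and let $\xi\le\theta$ be given by Lemma~\ref{lem:common}. Every application of Lemma~\ref{lem:persist} below is to the main targets, with $\kappa=1$ and accuracy $\xi$. The strategy first applies Lemma~\ref{lem:persist}, reaching a prediction $f^{(1)}$. Then, for $r=1,\ldots,K$, it applies Lemma~\ref{lem:common} to obtain a vector $p^{(r)}$, followed by Lemma~\ref{lem:persist} to reach a prediction $f^{(r+1)}$.

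We first bound the approximation factor. Let $\tau=h^2\theta\Gamma=\Gamma/(8K)$. At the point whose prediction is $f^{(r)}$, the vectors $f^{(1)},\ldots,f^{(r)}$ and $p^{(1)},\ldots,p^{(r-1)}$ are $\theta\sqrt\Gamma$-persistent. By Lemma~\ref{lem:orth}, the inner product of $F-f^{(r)}$ with any of them is at most $\tau$ in absolute value, and its inner product with the constant vector is zero. Hence
\[
\|F-f^{(r)}\|^2\ge\|F-f^{(r+1)}\|^2+\|f^{(r+1)}-f^{(r)}\|^2-4\tau.
\]
Moreover, by \eqref{eq:rho} and \eqref{eq:sep},
\[
\|F-f^{(1)}\|^2=\|F\|^2-\|f^{(1)}\|^2-2\langle F-f^{(1)},f^{(1)}\rangle\le\Gamma+2\tau.
\]
It follows that $\sum_{r\le K}\|f^{(r+1)}-f^{(r)}\|^2\le2\Gamma$, so some $r$ has $\|f^{(r+1)}-f^{(r)}\|^2\le2\eta^3\Gamma$. For this $r$, Lemma~\ref{lem:common}(a) and the Cauchy--Schwarz inequality give
\begin{align*}
\langle F-f^{(r)},1-2p^{(r)}\rangle
&=\langle F-f^{(r)},1-2f^{(r)}\rangle+2\langle F-f^{(r+1)},f^{(r)}-p^{(r)}\rangle\\
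&\qquad+2\langle f^{(r+1)}-f^{(r)},f^{(r)}-p^{(r)}\rangle\\
&\le2\tau+4\tau+4\eta\Gamma\le5\eta\Gamma.
\end{align*}
By Lemma~\ref{lem:common}(b), every complete play satisfies
\[
\dem(x^0)\le\frac{2+43\eta}{1-4\eta}\,\Gamma.
\]

It remains to bound the width $\sigma$. After the first application of Lemma~\ref{lem:persist} we have $b\sigma=O((bk)^2)$. Each iteration turns width $\sigma$ into $O(b^9\sigma^8)$, and so turns $b\sigma$ into $O((b\sigma)^{10})$. Since $b^d=O(\sqrt{\log n})$, the final width satisfies
\[
bh\sigma=O\big((bk)^d\big)=O\big(k^d\sqrt{\log n}\big)=O\big(k^{2d}+\log n\big).
\]
The number of rounds depends only on $\eps$. Lemma~\ref{lem:game} now gives a $(2+\eps)$-approximation in time $2^{O(k^{2d})}|\calI|^{O(1)}$.
\end{proof}

\end{document}
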